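\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\Fbar}{\overline{\mathbb{F}}_q}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\pH}{{}^{p}\!H}
\newcommand{\Sing}{\mathrm{SS}}
\DeclareMathOperator{\tr}{tr}

\title{Bounds for spherical functions on finite reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the inner product of two vectors in an irreducible representation $\pi$ of a finite reductive group, when each is an eigenvector for an algebraic subgroup. The bound holds in every characteristic, and its exponent is the dimension of an explicit cone of nilpotent elements. It follows that on a finite symmetric space of any rank, every spherical function is $O((\dim\pi)^{-1/2})$ at the regular semisimple points, and we show that this is best possible. Up to the constant, this extends Katz's estimate on the finite upper half plane to higher rank.
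\end{abstract}

\maketitle

\section{Introduction}

This paper is about the size of spherical functions, and more generally of relative characters, for a reductive group over $\F$. These are the eigenvalues of the natural graphs on a finite homogeneous space, and bounding them is the first of the questions in Terras's survey \cite{Terras} of finite symmetric spaces.

For the finite upper half plane, the spherical functions are character sums in one variable, and the square-root bound is due to Weil for the principal series and to Katz \cite{Katz} for the cuspidal representations. Bannai, Shimabukuro and Tanaka \cite{BST} treated further spaces of rank one. In higher rank there are exact formulas for certain spaces, such as $GL_{2m}/Sp_{2m}$ \cite{BKS} and $GL_m(\mathbb{F}_{q^2})/GL_m(\F)$ \cite{Hen}, and there is Grojnowski's theory of character sheaves on symmetric spaces \cite{Groj}. The multiplicities on a spherical space were bounded by Aizenbud and Avni \cite{AA} in type $A$ and by Shechter \cite{She} in general. As far as we know, an analogue of Katz's estimate for a general symmetric space has remained open.

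We prove that analogue here. It comes from an inequality for an arbitrary pair of subgroups, whose proof needs neither a formula for the spherical functions nor the classification of the irreducible characters.

\subsection{Correlations}
Let $G$ be a connected reductive group over $\F$, and let $H_1,H_2$ be smooth connected closed subgroups defined over $\F$, with characters $\psi_i$ of $H_i(\F)$. For an irreducible unitary representation $\pi$ of $G(\F)$, let $P_i$ be the orthogonal projection onto the vectors with $\pi(h)v=\psi_i(h)v$ for all $h\in H_i(\F)$, and put
\[ c(\pi):=\tr(P_1P_2)=\|P_1P_2\|_{HS}^2. \]
For unit vectors $v_i$ in the images of the $P_i$, we have $|\langle v_1,v_2\rangle|^2\le c(\pi)$. In the case of multiplicity one, $c(\pi)$ is the correlation constant of Gross \cite{Gross}, which is studied for $PGL_2$ in \cite{AJ}. Conjugating one of the subgroups turns $\langle v_1,v_2\rangle$ into a relative character.

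For trivial $\psi_i$, the character of the regular representation gives
\begin{equation}\label{eq:total}
\sum_\pi \dim\pi\cdot c(\pi)=\frac{|G(\F)|\,|(H_1\cap H_2)(\F)|}{|H_1(\F)|\,|H_2(\F)|}.
\end{equation}
The problem is to bound a single term by something like the average one.

We need to limit the degrees of the data. Fix an embedding in some $SL_m$ of the split group over $\mathbb{Z}$ having the root datum of $G$, and identify $G$ with this group over $\Fbar$. We say $(H,\psi)$ has \emph{degree at most $D$} if
\begin{enumerate}
\item over $\Fbar$, $H$ is the zero set in $G$ of polynomials of degree at most $D$, and
\item $\psi$ is the trace function of a multiplicative local system of rank one on $H$, which over $\Fbar$ is a tensor product of at most $D$ pullbacks of Kummer or Artin-Schreier sheaves by polynomials of degree at most $D$.
\end{enumerate}
The orders of the Kummer sheaves are unrestricted, so one value of $D$ covers all characters of all maximal tori. Conjugation does not change the degree. \emph{All implied constants depend only on the root datum of $G$, and on $D$ where it appears.}

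\subsection{Results}
Let $\mc B$ be the variety of Borel subgroups and $N=\dim\mc B$. For $\xi\in\mf g^*$ and $0\le k\le N$, define
\[ \mc B_\xi:=\{B\in\mc B:\xi|_{\mf b}=0\},\qquad \mc N_k:=\{\xi\in\mf g^*:\dim\mc B_\xi\ge N-k\}. \]
These are closed cones, increasing from $\mc N_0=\{0\}$ to the nilpotent cone $\mc N:=\mc N_N$. In very good characteristic, $\mc N_k$ is the union of the nilpotent orbits of dimension at most $2k$.

\begin{thm}\label{thm:main}
For each irreducible representation $\pi$ of $G(\F)$ there is an integer $0\le k\le N$ with $\dim\pi\asymp q^k$ such that, for all $(H_1,\psi_1)$ and $(H_2,\psi_2)$ of degree at most $D$,
\[ \dim\pi\cdot c(\pi)\ll q^{\dim(\mf h_1^\perp\cap\,\mf h_2^\perp\cap\,\mc N_k)}. \]
In particular, if $\mf h_1+\mf h_2+\mf b=\mf g$ for every Borel subalgebra $\mf b$, then $c(\pi)\ll1/\dim\pi$.
\end{thm}

There is no hypothesis on the characteristic or the center, and the subgroups need not be reductive or spherical. The shape of the bound is what the orbit method would predict: for trivial $\psi_i$, the left side should count the points of $\mf h_1^\perp\cap\mf h_2^\perp$ on a coadjoint orbit of dimension $2k$, and that orbit degenerates into $\mc N_k$.

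Next, suppose $q$ is odd, $G$ is semisimple and $\vartheta$ is an involution of $G$ over $\F$. Let $H=(G^\vartheta)^\circ$ and $\mf g=\mf h\oplus\mf p$, let $r_\vartheta$ be the rank of the symmetric space $G/H$, and let $P$ be the projection onto the $H(\F)$-invariant vectors. For $x\in G(\F)$, write $s=x\vartheta(x)^{-1}$ and let $\mf p^s$ be the fixed space of $s$ in $\mf p$. We call $x$ \emph{regular} if $s$ is semisimple and $\dim\mf p^s=r_\vartheta$.

\begin{thm}\label{thm:sym}
If $s$ is semisimple, then for every irreducible $\pi$,
\[ \|P\pi(x)P\|_{HS}^2\ll\frac{q^{\dim\mf p^s-r_\vartheta}}{\dim\pi}. \]
In particular, if $x$ is regular and $v,w$ are $H(\F)$-invariant unit vectors, then
\[ |\langle\pi(x)v,w\rangle|\ll(\dim\pi)^{-1/2}. \]
For each $x$ with $s$ semisimple, the first inequality can be reversed for a proportion $\gg1$ of the $\pi$ that have a nonzero invariant vector.
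\end{thm}

This improves on \eqref{eq:total} by the factor $q^{r_\vartheta}$. The saving is enough to give a spectral gap for $SL_m/SO_m$, where \eqref{eq:total} gives none.

\begin{cor}\label{cor:gap}
Suppose also that $G$ is simply connected and absolutely almost simple, of absolute rank $r$, and that $x$ is regular. On the functions on $G(\F)/H(\F)$ with mean zero, the operator
\[ A_xf(g):=\frac1{|H(\F)|}\sum_{h\in H(\F)}f(ghx) \]
has norm $O(q^{-r/2})$.

Consequently, for $m\ge2$ there is a constant $C_m$ with the following property. Let $q$ be odd, let $X$ be the set of symmetric matrices in $SL_m(\F)$, and let $E,E'\subset X$ satisfy $|E||E'|\ge C_mq^{1-m}|X|^2$. Then every monic squarefree $f\in\F[t]$ of degree $m$ with $f(0)=(-1)^m$ is the characteristic polynomial of $S'S^{-1}$ for some $S\in E$, $S'\in E'$.
\end{cor}

Finally, we return to a general reductive $G$ and consider relative characters of spherical subgroups.

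\begin{cor}\label{cor:sph}
Suppose the characteristic is very good, each $(H_i,\psi_i)$ has degree at most $D$, and each $H_i$ has finitely many orbits on $\mc B$, all separable. There is a dense open set $\Omega\subset G$, depending only on $H_1$ and $H_2$, such that
\[ |\langle\pi(x)v_2,v_1\rangle|\ll(\dim\pi)^{-1/2} \]
for all $x\in\Omega\cap G(\F)$, all irreducible $\pi$ and all unit vectors $v_i$ in the images of the $P_i$.
\end{cor}

Two other cases of Theorem \ref{thm:main} can be compared with the literature. Taking both pairs to be $(H,\psi)$ bounds the multiplicity of $\psi$ in $\pi$ by $O(q^{\dim(\mf h^\perp\cap\mc N_k)-k})$. For $H$ as in Corollary \ref{cor:sph} this is $O(1)$, as in \cite{AA,She}. Taking two conjugates of the diagonal in $G\times G$ bounds a character value at $g$ by $O(q^{d/2})$, where $d$ is the dimension of the fixed locus of $g$ in $\mc N_k$. For $g$ semisimple with Levi centralizer in very good characteristic, this gives the exponent of \cite{BLST}.

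\subsection{The method}
We bound the value at the identity of a reproducing kernel by its $L^2$ norm. This requires control of singular supports, and several of the ideas involved are known. The nilpotence of the singular support of a character sheaf is due to Mirkovi\'c and Vilonen \cite{MV} and Ginzburg \cite{Ginz}, and to Psaromiligkos \cite{Psa} in positive characteristic. The cone $\mf h_1^\perp\cap\mf h_2^\perp\cap\mc N$ governs relative characters of real groups in \cite{AGM}. Sawin \cite{Sawin}, following Massey, used the dimension of a fiber of the singular support to bound stalks in the sup-norm problem.

It is also known, from Lusztig's $a$-function and from support theorems such as Ng\^o's \cite{Ngo}, that a summand occurring in extreme perverse degree is strongly constrained. Our main step is a form of this principle, stated through the hard Lefschetz theorem, that survives convolution with an arbitrary complex. We then detect the extreme degree directly from $\dim\pi$.

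\subsection{Some notation}
Let $T$ be the abstract Cartan of $G$, $r=\dim T$, $n=\dim G=2N+r$, and let $W$ be the Weyl group. We identify $T^*G$ with $G\times\mf g^*$ by right translation.

Sheaves have $\overline{\mathbb{Q}}_\ell$-coefficients, we fix $\overline{\mathbb{Q}}_\ell\cong\mathbb{C}$, and functors are derived. A \emph{constituent} of a complex is a simple subquotient of one of its perverse cohomology sheaves $\pH^j$. Complexes over $\F$ are mixed, and $t_{\mc F}$ is the trace function of $\mc F$.

Convolution of functions on $G(\F)$ uses counting measure, and $\mc F*\mc F'$ is the $!$-pushforward of $\mc F\boxtimes\mc F'$ under multiplication, so that $t_{\mc F*\mc F'}=t_{\mc F}*t_{\mc F'}$. The inner product of functions is normalized so that the irreducible characters $\chi_\pi$ are orthonormal.

\subsection{Caveats}
We do not compute the constants, so our results have content only when $q$ is large in terms of the rank, and we do not recover Katz's constant $2$. The cone $\mc N_k$ depends only on the size of $\pi$, not on its wave front set. Sharpness is claimed only in Theorem \ref{thm:sym}.

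\section{Background}

\subsection{Weights and complexity}\label{sect:complexity}
We use the theory of weights from \cite[Sect. 5]{BBD}. If $\mc F$ has weights $\le0$, then $\pH^j(\mc F)$ has weights $\le j$. A simple perverse sheaf over $\F$ is pure, and its trace function vanishes unless it is geometrically simple. Two geometrically simple sheaves that are geometrically isomorphic have proportional trace functions.

Uniformity in $q$ comes from the notion of complexity in \cite[Sect. 6 and 7]{QST}. Kummer and Artin-Schreier sheaves have bounded complexity. Bounded complexity is preserved by tensor products, and by $f^*$ and $f_!$ for maps of bounded degree between varieties of bounded degree. A complex of bounded complexity has stalks of bounded total dimension and boundedly many constituents, each of bounded complexity. If $\mc P,\mc P'$ are geometrically simple perverse sheaves on $G$, of weight zero and bounded complexity, then
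\begin{equation}\label{eq:orth}
\sum_{G(\F)}|t_{\mc P}|^2=1+O(q^{-1/2}),\qquad \sum_{G(\F)}t_{\mc P}\,\overline{t_{\mc P'}}=O(q^{-1/2}),
\end{equation}
the latter provided they are not geometrically isomorphic. These estimates use the projective embedding only to bound Betti numbers, so it need not be defined over $\F$.

\subsection{Singular support}\label{sect:SS}
On a smooth variety $Y$ over $\Fbar$, each complex $\mc F$ has a singular support $\Sing(\mc F)$, a closed conical subset of $T^*Y$. This is due to Beilinson \cite{Bei}, and to Barrett \cite[Thm. 1.5]{Bar} for our coefficients. We need the following properties.
\begin{enumerate}
\item[S1.] If $\sigma:Y\to\mathbb{A}^b$ is a map and no nontrivial combination of the $d\sigma_i(y)$ lies in $\Sing(\mc F)$, then $\sigma$ is universally locally acyclic for $\mc F$ near $y$.
\item[S2.] $\Sing(\mc F)$ is the closure of the set of $(y,df(y))$, where $f$ is a function defined near $y$ whose vanishing cycles $\phi_f(\mc F)_y$ are nonzero.
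\item[S3.] $\Sing(\mc F)$ is the union of the singular supports of the constituents of $\mc F$.
\item[S4.] Singular support commutes with smooth pullback, and is unchanged on tensoring with a local system of rank one.
\end{enumerate}
Suppose $\alpha,\beta:Z\to Y$ are smooth maps with a common section, and $\alpha^*\mc F\cong\mc E\otimes\beta^*\mc F$ for a local system $\mc E$ of rank one. By S4, if $\zeta\in\Sing(\mc F)$, then at the corresponding point of the section, $\alpha^*\zeta$ is a pullback by $\beta$. Hence
\begin{equation}\label{eq:equiv}
\zeta\text{ vanishes on }d\alpha(\ker d\beta).
\end{equation}

\subsection{Deligne-Lusztig characters}\label{sect:DL}
Every irreducible character of $G(\F)$ occurs with nonzero multiplicity in some Deligne-Lusztig virtual character $R$, and $\langle R,R\rangle\le|W|$ \cite[Cor. 7.7, Thm. 6.8]{DL}. So $R$ involves at most $|W|$ irreducible characters.

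Let $\widetilde G=\{(b,B)\in G\times\mc B:b\in B\}$, with its natural map $\tau:\widetilde G\to T$. For a Kummer local system $\mc L$ on $T$, let $K$ be the pushforward of $\tau^*\mc L$ to $G$. Then $K[n]$ is perverse, and $K$ has bounded complexity. For $q$ large in terms of the root datum, and in any characteristic, each $R$ is the trace function of such a $K$ with a suitable $\F$-structure, pure of weight zero; see \cite[Thm. 1.14, Prop. 9.2]{Lus} and \cite[Thm. 5.5]{Sho}.

\section{A Pointwise Bound for Trace Functions}

\begin{lem}\label{lem:point}
Let $\mc F_1,\ldots,\mc F_M$ be complexes on $G$ over $\F$, with $M$ and their complexities bounded. Let $\Lambda\subset\mf g^*$ be a nonempty closed cone containing the fiber of each $\Sing(\mc F_j)$ at the identity. For $q$ large in terms of these bounds, every linear combination $F$ of the $t_{\mc F_j}$ satisfies
\[ |F(1)|^2\ll q^{\dim\Lambda-n}\sum_{g\in G(\F)}|F(g)|^2. \]
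\end{lem}
\begin{proof}
By Section \ref{sect:complexity}, we may write $F=\sum a_it_{\mc P_i}$ with boundedly many terms. Here the $\mc P_i$ are constituents of the $\mc F_j$, twisted to have weight zero, which are geometrically simple and pairwise geometrically non-isomorphic. For large $q$, \eqref{eq:orth} gives $\sum|F|^2\ge\frac12\sum|a_i|^2$.

Let $b=n-\dim\Lambda$. A general subspace $L\subset\mf g^*$ of dimension $b$ meets $\Lambda$ only at $0$. Choose functions $\sigma_1,\ldots,\sigma_b$ whose differentials at $1$ form a basis of $L$. By S3 and S1, $\sigma$ is universally locally acyclic for each $\mc P_i$ near $1$. Over a smooth base of dimension $b$, this implies that $\mc P_i[-b]$ restricts to a perverse sheaf on each fiber \cite[Sect. 1]{HS}. So the stalk of $\mc P_i$ at $1$ lies in degrees $\le-b$, and therefore has weights $\le-b$. Its dimension is bounded, so $|t_{\mc P_i}(1)|\ll q^{-b/2}$. Now apply Cauchy-Schwarz.
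\end{proof}

\section{Sheaves on Two Copies of the Flag Variety}
In this section we work over $\Fbar$ and fix a Kummer local system $\mc L$ on $T$. Put $Y=G\times\mc B\times\mc B$, and let $\varpi:Y\to G$ be the projection.

\subsection{Monodromic complexes}
Define $\alpha,\beta:\widetilde G\times G\times\widetilde G\to Y$ on a point $((b_1,B_1),g,(b_2,B_2))$ by
\[ \alpha=(b_1gb_2,B_1,B_2),\qquad\beta=(g,B_1,B_2). \]
Both maps are smooth with connected fibers, and $b_1=b_2=1$ is a common section. Let $\mc E=\tau^*\mc L\boxtimes\overline{\mathbb{Q}}_\ell\boxtimes\tau^*\mc L$. We call a complex $\mc G$ on $Y$ \emph{monodromic} if $\alpha^*\mc G\cong\mc E\otimes\beta^*\mc G$.

Every constituent $\mc Q$ of a monodromic complex is monodromic. Indeed, up to a shift, $\alpha^*$ and $\beta^*$ are $t$-exact and preserve simple objects \cite[4.2.5, 4.2.6]{BBD}. So $\alpha^*\mc Q\cong\mc E\otimes\beta^*\mc Q'$ for some constituent $\mc Q'$, and restricting to the section gives $\mc Q'\cong\mc Q$.

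If $\mc G$ is monodromic and $(\xi,0,0)$ lies in $\Sing(\mc G)$ at the point $(g,B_1,B_2)$, then \eqref{eq:equiv} shows that $\xi$ vanishes on $\mf b_1+\mathrm{Ad}(g)\mf b_2$. That is,
\begin{equation}\label{eq:fiber}
B_1\in\mc B_\xi\quad\text{and}\quad gB_2g^{-1}\in\mc B_\xi.
\end{equation}

\begin{lem}\label{lem:square}
There is a monodromic complex $\mc G_0$, lying in perverse degrees $\le2n+r$, such that $K*K\cong\varpi_*\mc G_0$.
\end{lem}
\begin{proof}
Let $\mu:\widetilde G\times\widetilde G\to Y$ send $((b_1,B_1),(b_2,B_2))$ to $(b_1b_2,B_1,B_2)$, and put $\mc G_0=\mu_!(\tau^*\mc L\boxtimes\tau^*\mc L)$. Then $\varpi_*\mc G_0\cong K*K$. The map $\mu$ commutes with left multiplication by $B_1$ and right multiplication by $B_2$, and $\mc L$ is multiplicative, so $\mc G_0$ is monodromic by base change.

The image of $\mu$ is the union over $w\in W$ of the sets $Y_w$ on which $(B_1,B_2)$ has relative position $w$ and $g\in B_1B_2$. If $w$ has length $l$, then $\dim Y_w=(N+l)+(N+r+l)$. The fibers of $\mu$ over $Y_w$ are isomorphic to $B_1\cap B_2$, of dimension $N+r-l$. Hence the stalks of $\mc G_0$ on $Y_w$ vanish above degree
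\[ 2(N+r-l)=2n+r-\dim Y_w. \qedhere\]
\end{proof}

\subsection{The Lefschetz condition}
Let $\eta$ be the Chern class of a very ample power of the anticanonical bundle of $\mc B\times\mc B$, and use the same letter for its pullback to $Y$. For $0\le e\le2N$, we say a complex $\mc F$ on $G$ is \emph{$e$-Lefschetz} if there are a monodromic complex $\mc G$ and maps
\begin{equation}\label{eq:lef}
\mc F\longrightarrow\varpi_*\mc G\xrightarrow{\ \eta^e\ }\varpi_*\mc G[2e]\longrightarrow\mc F
\end{equation}
whose composite is an isomorphism. This condition is invariant under shifts.

\begin{lem}\label{lem:lef}\
\begin{enumerate}
\item Let $\mc Q$ be a constituent of $\mc G_0$. Every constituent of $\pH^i(\varpi_*\mc Q)$ is $|i|$-Lefschetz.
\item If $\mc F$ is $e$-Lefschetz, so are $\mc M*\mc F$ and $\mc F*\mc M$, for any complex $\mc M$ on $G$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Put $e=|i|$. We may assume $e\le2N$, since otherwise the perverse cohomology vanishes. The sheaf $\mc Q$ is monodromic and comes from a pure sheaf over a finite field. By the decomposition and relative hard Lefschetz theorems \cite[5.3.8, 5.4.5, 5.4.10]{BBD}, $\varpi_*\mc Q$ is a direct sum of shifted simple perverse sheaves, and $\eta^e$ induces an isomorphism from its $\pH^{-e}$ to its $\pH^e$. So if $\mc P$ occurs in either of these, we may choose the outer maps in \eqref{eq:lef}, with $\mc F=\mc P[e]$, so that the composite is an isomorphism on perverse cohomology. It is then an isomorphism.

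2. Let $G$ act on $Y$ by $a(x,(g,B_1,B_2))=(xg,xB_1x^{-1},B_2)$, and put $\mc G'=a_!(\mc M\boxtimes\mc G)$. The action lifts to $\widetilde G\times G\times\widetilde G$ so that $\alpha$ and $\beta$ are equivariant and $\mc E$ is invariant. Hence $\mc G'$ is monodromic by base change. Also $\varpi_*\mc G'\cong\mc M*\varpi_*\mc G$. As the anticanonical bundle is equivariant, $a^*\eta$ is the pullback of $\eta$ by the projection to $Y$. By the projection formula, convolving \eqref{eq:lef} with $\mc M$ therefore gives the corresponding diagram for $\mc M*\mc F$ and $\mc G'$. For $\mc F*\mc M$, use the action $(g,B_1,B_2)\mapsto(gx,B_1,x^{-1}B_2x)$.
\end{proof}

\begin{prop}\label{prop:SS}
If $\mc F$ is $e$-Lefschetz and $k=N-\lceil e/2\rceil$, then $\Sing(\mc F)\subset G\times\mc N_k$.
\end{prop}
\begin{proof}
By S2, it is enough to show $\phi_f(\mc F)_g=0$ whenever $\xi:=df(g)$ is not in $\mc N_k$. Take $\mc G$ as in \eqref{eq:lef}, and let $\Phi$ be the restriction of $\phi_{f\circ\varpi}(\mc G)$ to $\{g\}\times\mc B\times\mc B$. The differential of $f\circ\varpi$ there is $(\xi,0,0)$. By S2 and \eqref{eq:fiber}, $\Phi$ is supported on
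\[ \Sigma=\mc B_\xi\times g^{-1}\mc B_\xi\,g. \]
If $\Sigma$ is empty, then $\Phi=0$.

Otherwise $\dim\Sigma<e$, so the intersection $Z$ of $e$ general hyperplane sections of $\mc B\times\mc B$ misses $\Sigma$. The class $\eta^e$ is zero on the complement of $Z$, and hence the map $\eta^e:\mc G\to\mc G[2e]$ is zero away from $G\times Z$. Vanishing cycles are local, so the induced map $\Phi\to\Phi[2e]$ is zero on an open set containing the support of $\Phi$. It is therefore zero.

Since $\varpi$ is proper, $\phi_f(\varpi_*\mc G)_g=R\Gamma(\mc B\times\mc B,\Phi)$, functorially in $\mc G$. In both cases, then, applying $\phi_f(\cdot)_g$ to \eqref{eq:lef} produces an automorphism of $\phi_f(\mc F)_g$ that is zero. So $\phi_f(\mc F)_g=0$.
\end{proof}

\section{The Bound for Correlations}
We now prove Theorem \ref{thm:main}. For bounded $q$ the inequality is trivial, since $\dim\pi\cdot c(\pi)\le|G(\F)|$; if $q$ is too small for Section \ref{sect:DL} to apply, we simply take $k=0$. Otherwise, fix $R=t_K$ with $\langle R,\chi_\pi\rangle\ne0$.

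\subsection{A sheaf that detects $\pi$}
\begin{prop}\label{prop:detect}
There are an integer $0\le e\le2N$ and a perverse sheaf $\mc P$ on $G$ over $\F$, of bounded complexity, such that
\begin{enumerate}
\item $t_{\mc P}$ is a class function and $\langle t_{\mc P},\chi_\pi\rangle\ne0$,
\item $\mc P$ is $e$-Lefschetz over $\Fbar$,
\item $q^{2N-e}\ll(\dim\pi)^2$.
\end{enumerate}
\end{prop}
\begin{proof}
As $\langle R,\chi_\pi\rangle$ is a nonzero integer, we have
\[ \langle R*R,\chi_\pi\rangle=\langle R,\chi_\pi\rangle^2\,\frac{|G(\F)|}{\dim\pi}\gg\frac{q^n}{\dim\pi}. \]
The function $R*R$ is a signed sum of the trace functions of the boundedly many constituents of $K*K$. So for some $j$, there is a constituent $\mc P$ of $\pH^j(K*K)$ over $\F$ with
\[ |\langle t_{\mc P},\chi_\pi\rangle|\gg q^n/\dim\pi. \]
It is geometrically simple because $t_{\mc P}\ne0$. Since $K*K$ is equivariant under conjugation and $G$ is connected, $\mc P$ is equivariant too, and $t_{\mc P}$ is a class function.

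The complex $K*K$ has weights $\le0$, so $\mc P$ has weight $\le j$. By Cauchy-Schwarz and \eqref{eq:orth}, $|\langle t_{\mc P},\chi_\pi\rangle|^2\ll q^{j-n}$. Comparing the two estimates gives
\begin{equation}\label{eq:j}
q^{3n-j}\ll(\dim\pi)^2.
\end{equation}

Now pass to $\Fbar$. By Lemma \ref{lem:square} and the long exact sequences of perverse cohomology, $\mc P$ occurs in $\pH^i(\varpi_*\mc Q)$ for some $i$ and some constituent $\mc Q$ of $\pH^{j-i}(\mc G_0)$, and necessarily $j-i\le2n+r$. Take $e=|i|$. Then $\mc P$ is $e$-Lefschetz by Lemma \ref{lem:lef}. Also $3n-j\ge n-r-e=2N-e$, so the last claim follows from \eqref{eq:j}.
\end{proof}

Put $k=N-\lceil e/2\rceil$. This integer is independent of the subgroups, and $q^k\ll\dim\pi$.

\subsection{The reproducing kernel}
Consider the class function $z=t_{\mc P}*R$. For each irreducible $\rho$, we have $z*\chi_\rho=\lambda_\rho\chi_\rho$ with
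\[ \lambda_\rho=\frac{|G(\F)|^2}{(\dim\rho)^2}\,\langle t_{\mc P},\chi_\rho\rangle\,\langle R,\chi_\rho\rangle. \]
At most $|W|$ of these numbers are nonzero, and $\lambda_\pi$ is one of them. Let $\Pi$ be the set of $\rho$ with $\lambda_\rho=\lambda_\pi$. By Lagrange interpolation, the central idempotent
\[ \varepsilon:=\frac1{|G(\F)|}\sum_{\rho\in\Pi}\dim\rho\cdot\chi_\rho \]
is a linear combination of the convolution powers $z^{*j}$ with $1\le j\le|W|$. The size of the coefficients will not matter.

Let $u_i=\psi_i/|H_i(\F)|$, extended by zero to $G(\F)$, and define
\[ F:=u_1*\varepsilon*u_2. \]
All three factors are self-adjoint idempotents, $\varepsilon$ is central, and evaluation at $1$ is a trace on the convolution algebra. Therefore
\begin{equation}\label{eq:repro}
\sum_{g\in G(\F)}|F(g)|^2=F(1)=\frac1{|G(\F)|}\sum_{\rho\in\Pi}\dim\rho\cdot c(\rho).
\end{equation}

Let $\mc E_i$ be the local system on $H_i$ with trace function $\psi_i$, extended by zero. Then $F$ is a linear combination of the trace functions of
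\[ \mc F_j:=\mc E_1*(\mc P*K)^{*j}*\mc E_2,\qquad1\le j\le|W|, \]
and these complexes have complexity bounded in terms of $D$ and the root datum.

Each $\mc F_j$ is obtained from $\mc P$ by left and right convolutions. By Lemma \ref{lem:lef} and Proposition \ref{prop:SS}, its singular support lies in $G\times\mc N_k$. Moreover, as the $\mc E_i$ are multiplicative, the pullback of $\mc F_j$ under the multiplication $H_1\times G\times H_2\to G$ is $\mc E_1\boxtimes\mc F_j\boxtimes\mc E_2$. By \eqref{eq:equiv}, the fiber of $\Sing(\mc F_j)$ at the identity is then contained in
\[ \Lambda:=\mf h_1^\perp\cap\mf h_2^\perp\cap\mc N_k. \]

For $q$ large in terms of $D$, Lemma \ref{lem:point} and \eqref{eq:repro} give $F(1)^2\ll q^{\dim\Lambda-n}F(1)$, so $F(1)\ll q^{\dim\Lambda-n}$. The terms on the right of \eqref{eq:repro} are nonnegative, and $\pi\in\Pi$. Hence
\[ \dim\pi\cdot c(\pi)\ll q^{\dim\Lambda}. \]

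It remains to see that $\dim\pi\ll q^k$. The variety of triples $(B_1,B_2,\xi)$ with $B_1,B_2\in\mc B_\xi$ has dimension $2N$, being the union of the conormal bundles of the $G$-orbits on $\mc B\times\mc B$. So $\dim\mc N_k+2(N-k)\le2N$, that is, $\dim\mc N_k\le2k$. The inequality just proved, for $H_1=H_2=1$, now gives $(\dim\pi)^2\ll q^{2k}$. This completes the proof of Theorem \ref{thm:main}.

\section{Symmetric and Spherical Spaces}

\subsection{Proof of Theorem \ref{thm:sym}}
We use the following results of Richardson \cite{Rich}, valid in odd characteristic. A semisimple element $s=x\vartheta(x)^{-1}$ lies in a maximal $\vartheta$-split torus $A$. This torus has dimension $r_\vartheta$ and lies in a $\vartheta$-stable maximal torus $T'$. There is a morphism from $G$ to a variety of dimension $r_\vartheta$ whose fibers are finite unions of double cosets of $H$.

Take $H_1=xHx^{-1}$ and $H_2=H$ with trivial characters, so that $c(\pi)=\|P\pi(x)P\|_{HS}^2$. These subgroups have bounded degree, since $\vartheta$ is the product of an inner automorphism and one of finitely many pinned ones. The involution defining $H_1$ is $\mathrm{Int}(s)\circ\vartheta$, so
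\[ V:=\mf h_1^\perp\cap\mf h_2^\perp=\{\xi\in\mf g^*:\vartheta\xi=-\xi,\ s\xi=\xi\}. \]
As $s$ is semisimple and $\vartheta(s)=s^{-1}$, this space is dual to $\mf p^s$.

The elements of $V$ fixed by $T'$ form a subspace $V_0$ of dimension at least $\dim A=r_\vartheta$. A vector fixed by a maximal torus has a closed $G$-orbit, while the orbit of a nilpotent vector has $0$ in its closure. So $V_0\cap\mc N=\{0\}$. A closed cone in $V$ that meets $V_0$ only at $0$ has codimension at least $\dim V_0$, and thus
\[ \dim(V\cap\mc N)\le\dim\mf p^s-r_\vartheta. \]
The upper bounds now follow from Theorem \ref{thm:main}.

For the lower bound, note that $H_1\cap H_2$ contains $Z_H(s)^\circ$, whose dimension is that of $\mf h^s=\mf h_1\cap\mf h_2$. So \eqref{eq:total} gives
\[ \sum_\pi\dim\pi\cdot c(\pi)\gg q^{n-2\dim H+\dim\mf h^s}=q^{\dim V}=q^{\dim\mf p^s}. \]
The number of $\pi$ with $P\ne0$ is at most the number of double cosets of $H(\F)$. By Burnside's lemma, the latter is $|I(\F)|/|H(\F)|^2$, where
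\[ I=\{(h,y)\in H\times G:y^{-1}hy\in H\}. \]
The part of $I$ above one geometric double coset has dimension $2\dim H$. So $\dim I\le2\dim H+r_\vartheta$, and $I$ has bounded degree. Hence the sum has $O(q^{r_\vartheta})$ nonzero terms, each of size $O(q^{\dim\mf p^s-r_\vartheta})$. It follows that $\gg q^{r_\vartheta}$ of them are $\gg q^{\dim\mf p^s-r_\vartheta}$. \qed

\subsection{Proof of Corollary \ref{cor:gap}}
On the $\pi$-isotypic part of the functions on $G(\F)/H(\F)$, the operator $A_x$ has the same norm as $P\pi(x)P$. Every nontrivial irreducible representation has dimension $\gg q^r$ by Landazuri and Seitz \cite{LS}. So the first claim follows from Theorem \ref{thm:sym}.

For the second, take $G=SL_m$ and $\vartheta(g)=(g^T)^{-1}$, so that $H=SO_m$. By Lang's theorem, $g\mapsto gg^T$ identifies $G(\F)/H(\F)$ with $X$. Over $\Fbar$, the symmetric matrices with characteristic polynomial $f$ form a single $H$-orbit. By Lang's theorem again, one of them is $s=xx^T$ with $x\in G(\F)$, and this $x$ is regular. If $S$ and $S'$ correspond to $g$ and $ghx$, then $S'S^{-1}$ is conjugate to $s$. Finally,
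\[ \sum_{S\in E}A_x1_{E'}(S)=\frac{|E||E'|}{|X|}+O\left(q^{(1-m)/2}\sqrt{|E||E'|}\right), \]
which is positive when $C_m$ is large enough. \qed

\subsection{Proof of Corollary \ref{cor:sph}}
By hypothesis, the pairs $(B,\xi)$ with $\xi\in\mf h_i^\perp$ and $B\in\mc B_\xi$ form a finite union of conormal bundles in $T^*\mc B$, so they have dimension $N$. In very good characteristic there are finitely many nilpotent orbits $\mc O$, and $\dim\mc B_\xi=N-\frac12\dim\mc O$ for $\xi\in\mc O$. Hence $\dim(\mf h_i^\perp\cap\mc O)\le\frac12\dim\mc O$.

Let $J$ be the variety of pairs $(x,\xi)$ with $x\in G$, $0\ne\xi\in\mf h_1^\perp\cap\mc N$ and $x^{-1}\xi\in\mf h_2^\perp$. The part of $J$ with $\xi\in\mc O$ maps to $(\mf h_1^\perp\cap\mc O)\times(\mf h_2^\perp\cap\mc O)$ with fibers of dimension $n-\dim\mc O$, so $\dim J\le n$. The quotient of $J$ by the scaling of $\xi$ is proper over $G$ and has dimension at most $n-1$. Its image is therefore a proper closed subset of $G$, and we let $\Omega$ be the complement. For $x\in\Omega\cap G(\F)$, Theorem \ref{thm:main} applies to $H_1$ and $xH_2x^{-1}$ with exponent zero. \qed

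\end{document}
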